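\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newenvironment{subproof}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\medskip}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{Highly connected spanning subgraphs with circular chromatic number arbitrarily close to two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thomassen conjectured in 1989 that every sufficiently connected graph has a spanning $k$-connected bipartite subgraph, that is, a spanning $k$-connected subgraph with a homomorphism to $K_2$. For $k\geq 3$, the known bounds on the required connectivity grow with the order of the graph. We prove that the statement is true when $K_2$ is replaced by any fixed non-bipartite graph. Equivalently, the conjecture holds with $2+\varepsilon$ colours, in the sense of circular colouring, for every $\varepsilon>0$.

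The connectivity that we need does not depend on $\varepsilon$. We show that every $40(k+1)(k+2)$-connected graph with minimum degree at least $(7k+14)^{8\ell}$ has a spanning $k$-connected subgraph with a homomorphism to the cycle of length $2\ell+1$. In particular, highly connected graphs have highly connected spanning subgraphs of large odd girth. We also show that the analogue for digraphs fails for every triangle-free target graph.

\smallskip
\noindent{\bf Keywords:} Vertex-connectivity; spanning subgraph; bipartite graph; homomorphism; circular chromatic number; odd girth; rigidity matroid.
\end{abstract}

\section{Introduction}

In a maximum cut of a graph, no vertex has more neighbours on its own side than on the other side. This gives the following classical fact.

\begin{proposition}[Erd\H{o}s~\cite{erdos}]\label{prop:erdos}
The vertex set of any graph can be partitioned into two sets so that each vertex has at least half of its neighbours in the set which does not contain it.
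\end{proposition}

A maximum cut also retains half of the edge-connectivity $\lambda(G)$. Bang-Jensen, Havet, Kriesell and Yeo studied how much connectivity can be kept in a spanning subgraph of low chromatic number, and they obtained the following for any number of colours.

\begin{theorem}[Bang-Jensen et al.~\cite{BHKY}]\label{thm:BHKY}
For $2\leq r\leq |V(G)|$, some spanning $r$-partite subgraph of the graph $G$ has edge-connectivity at least $\frac{r-1}{r}\lambda(G)$.
\end{theorem}

For vertex-connectivity the maximum cut argument breaks down, because a single vertex of a separator may send a very large number of edges to each side. The main problem here goes back to 1989.

\begin{conjecture}[Thomassen~\cite{thomassen}]\label{conj:T}
For every positive integer $k$ there is an integer $f(k)$ such that every $f(k)$-connected graph has a spanning $k$-connected bipartite subgraph.
\end{conjecture}

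The conjecture holds for $k\leq 2$, see~\cite{yuster}. For larger $k$, the known bounds depend on the order $n$ of the graph. Delcourt and Ferber~\cite{DF} proved that connectivity $O(k^3\log n)$ suffices. This was improved to $O(k^2\log n)$ by Yuster~\cite{yuster} and to $O(k\log(n/k))$ by Gutin, Hao and Zhou~\cite{GHZ}. Christoph, Hunter and Sudakov~\cite{CHS} showed that a constant fraction of the connectivity can be kept when the connectivity is $\omega(\log n)$.

\medskip

With four colours the dependence on $n$ is easily removed, by an argument that Cheriyan and Thurimella~\cite{CT} used for a different purpose. In a $k$-connected graph with minimum degree at least $2k-1$, take a spanning bipartite subgraph with minimum degree at least $k$ and add a minimal set of edges which makes it $k$-connected. By a theorem of Mader (Theorem~\ref{thm:mader} below) the added edges form a forest, so the resulting graph is $4$-partite. However, it may contain many triangles.

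A standard way to measure how close a graph is to being bipartite is by homomorphisms to odd cycles. A graph is {\bf $\mathbf{\Gamma}$-colourable} if it has a homomorphism to the graph $\Gamma$. The $C_{2\ell+1}$-colourable graphs are exactly the graphs with circular chromatic number at most $2+\frac{1}{\ell}$, see~\cite{zhu}. These classes shrink as $\ell$ grows, and their intersection is the class of bipartite graphs. Our main result is that Conjecture~\ref{conj:T} holds for each of these classes.

\begin{theorem}\label{thm:main}
Let $k$ and $\ell$ be positive integers. Every $40(k+1)(k+2)$-connected graph with minimum degree at least $(7k+14)^{8\ell}$ has a spanning $k$-connected $C_{2\ell+1}$-colourable subgraph.
\end{theorem}

Neither bound depends on the order or on the maximum degree of the graph, and the bound on the connectivity does not depend on $\ell$. The minimum degree of a graph is at least its connectivity, every non-bipartite graph contains an odd cycle, and a $C_{2\ell+1}$-colourable graph has no odd cycle shorter than $2\ell+1$. Hence we get the following.

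\begin{corollary}\label{cor:main}
Let $k$ be a positive integer.
\begin{itemize}
\item[(a)] For every non-bipartite graph $\Gamma$ there is an integer $f(k,\Gamma)$ such that every $f(k,\Gamma)$-connected graph has a spanning $k$-connected $\Gamma$-colourable subgraph.
\item[(b)] For every $\varepsilon>0$, every sufficiently connected graph has a spanning $k$-connected subgraph with circular chromatic number at most $2+\varepsilon$.
\item[(c)] For every $g$, every sufficiently connected graph has a spanning $k$-connected subgraph with no odd cycle of length less than $g$.
\end{itemize}
\end{corollary}

To our knowledge, even the existence of a spanning $k$-connected triangle-free subgraph was not known, for general $k$, under a connectivity assumption independent of $n$. If $\Gamma$ is bipartite and has an edge, then the $\Gamma$-colourable graphs are the bipartite graphs. So the only non-trivial case which is not covered by~(a) is Conjecture~\ref{conj:T} itself. We do not settle this case.

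\medskip

The proof starts from the bipartite subgraph and the forest described above. Colour the bipartite subgraph with two adjacent vertices of $C_{2\ell+1}$. To use an edge of the forest, we have to move one of its ends far around the cycle. This spoils the other edges at that end. Some of them are needed for the connectivity, so their other ends must move as well, but by one step less. The disturbance therefore dies out after a bounded number of rounds. Two difficulties remain: the moved vertices could use up the neighbourhoods of other vertices, and a vertex could be asked to follow several neighbours at once.

We deal with the first difficulty in Section~\ref{sec:scattered}. Using an inequality for set pairs, we show that one end of each edge of a minimal augmentation can be chosen so that the chosen vertices are locally sparse. In Section~\ref{sec:cascade}, we iterate this and find, with no loss of connectivity, a spanning subgraph in which each vertex has to follow at most four neighbours. In Section~\ref{sec:hom}, we reduce four to one by matroid intersection, using the packing theorem of Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi~\cite{GJKV}, and we complete the proof of Theorem~\ref{thm:main}.

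\medskip

Section~\ref{sec:open} contains some open questions, and a construction showing that Corollary~\ref{cor:main}~(a) does not extend to digraphs.

\section{Terminology and preliminaries}\label{sec:prelim}

All graphs and digraphs are finite and have no loops or multiple edges. Let $G=(V,E)$ be a graph. Its minimum degree is $\delta(G)$. For $S\subseteq V$, we write $G\langle S\rangle$ for the subgraph induced by $S$, and $N(S)$ for the set of vertices of $V\setminus S$ with a neighbour in $S$. The function $|N(\cdot)|$ is submodular:
\begin{equation}\label{eq:submod}
|N(S\cap S')|+|N(S\cup S')|\leq |N(S)|+|N(S')| .
\end{equation}
The graph $G$ is {\bf $\mathbf{k}$-connected} if $|V|\geq k+1$ and $G-Z$ is connected whenever $|Z|<k$. A {\bf $\mathbf{k}$-strong} digraph is defined in the same way, with strong connectivity in place of connectivity. A {\bf homomorphism} from $G$ to $\Gamma$ is a map $V\to V(\Gamma)$ which sends adjacent vertices to adjacent vertices.

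We shall often give a direction to some of the edges of a graph. An edge directed from $u$ to $v$ is called an {\bf arc} and is written $u\to v$. Its {\bf tail} is $u$ and its {\bf head} is $v$. These directions are ignored when we speak of degrees, paths and connectivity in the graph.

\medskip

Besides Hall's theorem, we use four known results.

\begin{theorem}[Mader~\cite{mader}]\label{thm:mader}
Let $C$ be a cycle in a $k$-connected graph $G$. If all vertices of $C$ have degree at least $k+1$ in $G$, then $G-e$ is $k$-connected for some edge $e$ of $C$.
\end{theorem}

The next result is the skew version of Bollob\'as' inequality for set pairs.

\begin{theorem}[Frankl~\cite{frankl}, Kalai~\cite{kalai}]\label{thm:skew}
Let $X_1,\ldots,X_p$ be sets of size at most $t$ and let $Y_1,\ldots,Y_p$ be sets of size at most $r$. If $X_i\cap Y_i=\emptyset$ for all $i$, and $X_i\cap Y_j\neq\emptyset$ for all $i<j$, then $p\leq\binom{t+r}{r}$.
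\end{theorem}

\begin{theorem}[Edmonds~\cite{edmonds}]\label{thm:edmonds}
For two matroids on a set $E$ with rank functions $\rho$ and $\rho'$, the largest size of a common independent set is $\min_{Y\subseteq E}\big(\rho(Y)+\rho'(E\setminus Y)\big)$.
\end{theorem}

The {\bf $\mathbf{p}$-dimensional generic rigidity matroid} is a matroid on the edge set of the complete graph on $V$. A graph on $V$ is {\bf $\mathbf{p}$-rigid} if its edge set spans this matroid. We do not need the definition of the matroid. We only use the standard fact that a $p$-rigid graph with at least $p+1$ vertices is $p$-connected (see~\cite{GJKV}), and the following theorem.

\begin{theorem}[Garamv\"olgyi et al.~\cite{GJKV}]\label{thm:pack}
For all positive integers $c$ and $p$, every $10cp(p+1)$-connected graph has $c$ edge-disjoint $p$-rigid spanning subgraphs.
\end{theorem}

\section{Minimal augmentations and scattered sets}\label{sec:scattered}

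Throughout this section and the next one, $t$ is a fixed positive integer.

Let $J$ be a graph and let $r\geq 0$ and $a\geq 1$ be integers. A set $W\subseteq V(J)$ is {\bf $\mathbf{(r,a)}$-scattered} in $J$ if one can assign to each $w\in W$ a set $Z_w\subseteq V(J)\setminus\{w\}$ with $|Z_w|\leq t$ so that the following holds: for every $x\in V(J)$, there are at most $a$ vertices $w\in W$ for which $J-Z_w$ contains a $(w,x)$-path of length at most $r$.

Two properties follow directly from the definition.
\begin{itemize}
\item[(S1)] If $W$ is $(r,a)$-scattered in $J$ and $J'$ is a subgraph of $J$, then every subset of $W\cap V(J')$ is $(r,a)$-scattered in $J'$.
\item[(S2)] The union of an $(r,a)$-scattered set and an $(r,a')$-scattered set of $J$ is $(r,a+a')$-scattered in $J$.
\end{itemize}

The first lemma is the source of all our scattered sets. The uncrossing at the beginning of its proof is standard in the study of critical edges. What matters for us is conclusion~(b).

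\begin{lemma}\label{lem:augment}
Let $G$ be a $t$-connected graph and let $J$ be a spanning subgraph of $G$ with $\delta(J)\geq t+1$. Then there are a set $F\subseteq E(G)\setminus E(J)$ such that $J+F$ is $t$-connected, and an orientation of $F$ such that
\begin{itemize}
\item[(a)] every vertex is the tail of at most one arc of $F$;
\item[(b)] for every $r\geq 0$, the set of tails of $F$ is $(r,(t+1)^r)$-scattered in $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F\subseteq E(G)\setminus E(J)$ be inclusion-wise minimal such that $G'=J+F$ is $t$-connected. Write $V=V(G)$ and $n=|V|$. All neighbourhoods are taken in $G'$. We have
\begin{equation}\label{eq:lower}
|N(S)|\geq t\qquad\mbox{whenever } 1\leq |S|\leq n-t ,
\end{equation}
since either $N(S)=V\setminus S$ or $N(S)$ separates $G'$.

Call a set $S$ {\bf tight} if $1\leq |S|\leq (n-t+1)/2$ and $|N(S)|=t$. As $n\geq t+1$, inequality (\ref{eq:lower}) applies to every non-empty subset of a tight set. If two tight sets $S$ and $S'$ intersect, then $|S\cup S'|\leq n-t$, and so $S\cap S'$ is tight by (\ref{eq:submod}) and (\ref{eq:lower}). Hence every vertex $u$ which belongs to a tight set belongs to a unique minimal one. We denote it by $S_u$.

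Let $e\in F$. By the minimality of $F$, there is a set $Z$ of at most $t-1$ vertices such that $G'-e-Z$ is disconnected. Since $G'-Z$ is connected, $G'-e-Z$ has exactly two components, and $e$ joins them. Let $S$ and $S'$ be their vertex sets, where $|S|\leq |S'|$, and let $e=uv$ with $u\in S$ and $v\in S'$. We direct $e$ from $u$ to $v$.

The vertex $v$ has at least $t+1$ neighbours in $J$, so $S'\neq\{v\}$. Thus the set $N(S)\subseteq Z\cup\{v\}$ separates $G'$. It follows that $|Z|=t-1$ and $|N(S)|=t$, so $S$ is tight. Consequently $S_u$ exists and is contained in $S$. We have shown that
\begin{equation}\label{eq:private}
\mbox{if $u\to v$ is in $F$, then $v\notin S_u$ and $u$ is the only neighbour of $v$ in $S_u$.}
\end{equation}

Suppose that $u$ is the tail of $m\geq 1$ arcs. We have $S_u\neq\{u\}$ because $u$ has degree more than $t$. By (\ref{eq:private}), the neighbourhood of $S_u\setminus\{u\}$ is contained in the set obtained from $N(S_u)$ by removing the $m$ heads and adding $u$. It therefore has size at most $t-m+1$. By (\ref{eq:lower}) we get $m=1$, which proves~(a). We also see that $S_u\setminus\{u\}$ is tight. Therefore
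\begin{equation}\label{eq:order}
\mbox{if $u$ and $u'$ are distinct tails and $u'\in S_u$, then $|S_{u'}|<|S_u|$.}
\end{equation}

To prove~(b), set $Z_u=N(S_u)$ for every tail $u$. Fix a vertex $x$, and let $u_1,\ldots,u_p$ be the tails for which $J-Z_{u_i}$ contains a $(u_i,x)$-path $Q_i$ of length at most $r$. Number them so that $|S_{u_1}|\leq\dots\leq|S_{u_p}|$. The path $Q_i$ contains $u_i$ and avoids $N(S_{u_i})$, so it lies in $S_{u_i}$. In particular, $x\in S_{u_i}$ for all $i$.

If $i<j$, then $u_j\notin S_{u_i}$ by (\ref{eq:order}). So $Q_j$ has one end in $S_{u_i}$ and the other end outside $S_{u_i}$, and hence it contains a vertex of $Z_{u_i}$. This vertex is not $x$. We may thus apply Theorem~\ref{thm:skew} to the sets $X_i=Z_{u_i}$ and $Y_i=V(Q_i)\setminus\{x\}$, and we obtain $p\leq\binom{t+r}{r}\leq (t+1)^r$.
\end{proof}

We shall delete the edges at a scattered set and then restore the connectivity by Lemma~\ref{lem:augment}. For this, all degrees must stay above $t$. The next lemma ensures this at the price of one arc per vertex.

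\begin{lemma}\label{lem:degrees}
Let $r\geq 1$ and $a\geq t$, and let $W$ be $(r,a)$-scattered in a graph $J$. Let $E_W$ be the set of edges of $J$ with at least one end in $W$. Then there are a set $P\subseteq E_W$ and an orientation of $P$ such that
\begin{itemize}
\item[(a)] every vertex is the tail of at most one arc of $P$;
\item[(b)] every vertex which is incident with at least $2(t+2)a$ edges of $E_W$ is incident with at least $t+1$ edges of $P$;
\item[(c)] the tails of $P$ which are not in $W$ form an $(r-1,(t+1)a)$-scattered set in $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the sets $Z_w$, $w\in W$, be as in the definition of a scattered set. Say that a vertex $y$ is a {\bf candidate} for a vertex $x$ if $xy\in E(J)$ and one of the following holds:
\begin{itemize}
\item[(i)] $x\in W$ and $y\notin Z_x$;
\item[(ii)] $x\notin W$, $y\in W$ and $x\in Z_y$.
\end{itemize}
For a given $y$, at most $a$ vertices $x$ satisfy~(i), because $r\geq 1$, and at most $t$ vertices $x$ satisfy~(ii). So $y$ is a candidate for at most $2a$ vertices.

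Let $X$ be the set of vertices incident with at least $2(t+2)a$ edges of $E_W$, and let $x\in X$. If $x\in W$, then all but at most $t$ of its neighbours are candidates for $x$. If $x\notin W$, then at most $a$ of its neighbours $y\in W$ have $x\notin Z_y$, and all its other neighbours in $W$ are candidates for $x$. In both cases $x$ has at least $2a(t+1)$ candidates.

By double counting, the vertices of any set $X'\subseteq X$ have at least $(t+1)|X'|$ distinct candidates in total. By Hall's theorem, there are pairwise disjoint sets $Y_x$, $x\in X$, such that $Y_x$ consists of $t+1$ candidates for $x$. Let $P$ consist of the edges $xy$ with $x\in X$ and $y\in Y_x$, directed from $y$ to $x$. If an edge receives both directions, we keep one of them. Then (a) and (b) hold.

Let $y\notin W$ be a tail. Its head $w(y)$ is in $W$, and $y\notin Z_{w(y)}$ by~(i). Assign the set $Z_{w(y)}$ to $y$. If $J-Z_{w(y)}$ contains a path of length at most $r-1$ from $y$ to a vertex $z$, then it contains a path of length at most $r$ from $w(y)$ to $z$. For a given $z$ this leaves at most $a$ possibilities for $w(y)$, and each of them is the head of at most $t+1$ arcs. This proves~(c).
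\end{proof}

\section{Highly connected spanning subgraphs with a cascade}\label{sec:cascade}

Let $G=(V,E)$ be a graph and let $(V_0,V_1)$ be a partition of $V$. An edge is {\bf crossing} if it has one end in each part, and {\bf internal} otherwise. Let $L$ be a positive integer. An {\bf $\mathbf{L}$-cascade} of $G$ consists of such a partition, a {\bf level} $\lev(v)\in\{0,\ldots,L\}$ for each vertex $v$, and an orientation of a set $A\subseteq E$, such that
\begin{itemize}
\item[(C1)] every edge of $E\setminus A$ is crossing and has both ends at level $0$;
\item[(C2)] $\lev(u)\geq\lev(v)-1$ for every arc $u\to v$ of $A$;
\item[(C3)] $\lev(u)=L$ for every internal arc $u\to v$ of $A$.
\end{itemize}
The {\bf width} of the cascade is the largest number of arcs with a common tail. By restriction, a cascade of $G$ gives a cascade of every spanning subgraph of $G$.

In Section~\ref{sec:hom}, the level of a vertex will bound how far it may move around the odd cycle, and the colour of the tail of an arc will be chosen according to the colour of its head.

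\begin{theorem}\label{thm:cascade}
Every $t$-connected graph $G$ with $\delta(G)\geq 8(t+2)^{2L}$ has a spanning $t$-connected subgraph with an $L$-cascade of width at most $4$.
\end{theorem}

\begin{proof}
For $0\leq i\leq L$, set
\[
a_i=(t+2)^{2L-i}\qquad\mbox{and}\qquad d_i=t+1+2\sum_{j=0}^{i-1}a_j .
\]
Since $t+2\geq 3$, we have $d_L\leq t+1+3a_0\leq 4a_0$. Let $(V_0,V_1)$ be a partition of $V=V(G)$ as in Proposition~\ref{prop:erdos}, and let $H$ be the spanning subgraph formed by all crossing edges. Then $\delta(H)\geq 4a_0\geq d_L$.

For $i=L,L-1,\ldots,0$, we construct vertex sets $W_i\subseteq U_i\subseteq V$ and a set $A_i$ of directed edges of $G$, none of which is an edge of $H\langle U_i\rangle$, with the following properties.
\begin{itemize}
\item[(I1)] The graph $G_i=\big(V,\,A_i\cup E(H\langle U_i\rangle)\big)$ is $t$-connected.
\item[(I2)] The set $W_i$ is $(i,a_i)$-scattered in $H\langle U_i\rangle$.
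\item[(I3)] Every vertex which is incident with at most $t$ edges of $A_i$ belongs to $U_i$ and has degree at least $d_i$ in $H\langle U_i\rangle$.
\end{itemize}

To start, apply Lemma~\ref{lem:augment} to $G$ and $H$. Let $A_L$ be the resulting set of arcs, let $W_L$ be the set of their tails, and let $U_L=V$. As $(t+1)^L\leq a_L$ and $\delta(H)\geq d_L$, properties (I1)--(I3) hold for $i=L$.

\medskip

Now let $1\leq i\leq L$ and suppose that $U_i$, $W_i$ and $A_i$ have been constructed. We describe {\bf round~$\mathbf{i}$}. Set $U_{i-1}=U_i\setminus W_i$, and let $E_i$ be the set of edges of $H\langle U_i\rangle$ with at least one end in $W_i$. By (I2) and since $a_i\geq t$, we can apply Lemma~\ref{lem:degrees} to $W_i$ in $H\langle U_i\rangle$, with $r=i$ and $a=a_i$. Let $P_i\subseteq E_i$ be the resulting set of arcs.

\begin{claim}\label{claim:deg}
Every vertex which is incident with at most $t$ edges of $A_i\cup P_i$ belongs to $U_{i-1}$ and has degree at least $d_{i-1}$ in $H\langle U_{i-1}\rangle$.
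\end{claim}

\begin{subproof}
Let $v$ be such a vertex. By (I3), $v$ is in $U_i$ and has degree at least $d_i=d_{i-1}+2a_{i-1}$ in $H\langle U_i\rangle$. By Lemma~\ref{lem:degrees}~(b), it is incident with fewer than $2(t+2)a_i=2a_{i-1}$ edges of $E_i$. So $v$ is incident with at least $d_{i-1}>0$ edges of $H\langle U_i\rangle$ that have no end in $W_i$. These are edges of $H\langle U_{i-1}\rangle$.
\end{subproof}

Consider the spanning subgraph
\[
J_i=\big(V,\,A_i\cup P_i\cup E(H\langle U_{i-1}\rangle)\big)
\]
of $G_i$. By Claim~\ref{claim:deg} and since $d_{i-1}\geq t+1$, we have $\delta(J_i)\geq t+1$. Hence we can apply Lemma~\ref{lem:augment} to $G_i$ and $J_i$. This gives a set of arcs $F_i\subseteq E(G_i)\setminus E(J_i)=E_i\setminus P_i$. Set
\[
A_{i-1}=A_i\cup P_i\cup F_i ,
\]
and let $W_{i-1}$ be the set of vertices of $U_{i-1}$ which are tails of arcs of $P_i\cup F_i$.

No edge of $A_{i-1}$ belongs to $H\langle U_{i-1}\rangle$, because the new arcs have an end in $W_i$. Property (I1) holds for $i-1$ since $G_{i-1}=J_i+F_i$, and (I3) follows from Claim~\ref{claim:deg}.

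It remains to check (I2). The graph $H\langle U_{i-1}\rangle$ is a subgraph of both $H\langle U_i\rangle$ and $J_i$. By Lemma~\ref{lem:degrees}~(c) and (S1), the tails of $P_i$ in $U_{i-1}$ form an $(i-1,(t+1)a_i)$-scattered set in $H\langle U_{i-1}\rangle$. By Lemma~\ref{lem:augment}~(b) and (S1), the tails of $F_i$ in $U_{i-1}$ form an $(i-1,(t+1)^{i-1})$-scattered set in this graph. As
\[
(t+1)a_i+(t+1)^{i-1}\leq (t+2)a_i=a_{i-1},
\]
property (I2) follows from (S2). This completes round $i$.

\medskip

We show that the $t$-connected graph $G_0$ has the required cascade. The sets $W_L,\ldots,W_1,U_0$ partition $V$, and $W_0\subseteq U_0$. Give level $i$ to the vertices of $W_i$ for $1\leq i\leq L$, give level $0$ to the vertices of $U_0$, and let $A=A_0$.

The edges of $G_0$ outside $A$ are those of $H\langle U_0\rangle$, so (C1) holds. The internal arcs are the arcs of $A_L$. Their tails are in $W_L$, so they satisfy (C2) and (C3). Every other arc was created in some round $i$. Its tail is in $W_i\cup W_{i-1}$, and so has level at least $i-1$. Its head is in $U_i$, and so has level at most $i$. Thus (C2) holds.

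Finally, in each round a vertex becomes the tail of at most two arcs, by part~(a) of Lemmas~\ref{lem:augment} and~\ref{lem:degrees}. Every tail belongs to exactly one set $W_j$. If $j<L$, then it can become a tail only in rounds $j+1$ and $j$. If $j=L$, then it is the tail of one arc of $A_L$ and can otherwise become a tail only in round $L$. Hence the width is at most~$4$.
\end{proof}

\section{Spanning subgraphs homomorphic to an odd cycle}\label{sec:hom}

We first show that a cascade of width one without directed cycles gives the colouring that we are looking for.

\begin{lemma}\label{lem:colour}
Let $G$ be a graph with a $(2\ell-1)$-cascade of width at most $1$ whose arcs form no directed cycle. Then $G$ is $C_{2\ell+1}$-colourable.
\end{lemma}

\begin{proof}
We assign an integer $h(v)$ to each vertex $v$ so that
\begin{equation}\label{eq:range}
-\lev(v)\leq h(v)\leq \lev(v)+1\qquad\mbox{and}\qquad h(v)\equiv i \pmod 2\ \mbox{ if } v\in V_i .
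\end{equation}
As there is no directed cycle, we can treat the vertices in an order in which the head of each arc comes before its tail. If $u\in V_i$ is not a tail, set $h(u)=i$. Otherwise, let $u\to v$ be the unique arc with tail $u$.

Suppose first that this arc is crossing. If $h(v)\geq 1$, set $h(u)=h(v)-1$. Then $0\leq h(u)\leq\lev(v)\leq\lev(u)+1$ by (C2). If $h(v)\leq 0$, set $h(u)=h(v)+1$. Then $1\geq h(u)\geq 1-\lev(v)\geq-\lev(u)$, again by (C2). In both cases $h(u)$ has the right parity, because $u$ and $v$ lie in different parts.

Suppose now that the arc is internal. By (C3) we have $\lev(u)=2\ell-1$, so (\ref{eq:range}) allows $2\ell$ values for $h(u)$. They form an arithmetic progression with difference $2$, and hence they represent all but one of the residues modulo $2\ell+1$. The residues of $h(v)-1$ and $h(v)+1$ are distinct, so we can choose $h(u)$ congruent to one of them.

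Now $h(u)-h(v)\equiv\pm1 \pmod{2\ell+1}$ for every arc $u\to v$. By (C1) and (\ref{eq:range}), the two ends of any other edge have the values $0$ and $1$. Thus $h$, reduced modulo $2\ell+1$, is a homomorphism from $G$ to $C_{2\ell+1}$.
\end{proof}

The next lemma allows us to reduce the width.

\begin{lemma}\label{lem:thin}
Let $G=(V,E)$ be a $10cp(p+1)$-connected graph, and let $E$ be partitioned into classes of size at most $c$. Then $G$ has a spanning $p$-connected subgraph which contains at most one edge from each class.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank function of the $p$-dimensional generic rigidity matroid, restricted to $E$. By Theorem~\ref{thm:pack}, $G$ is $p$-rigid and this restriction has $c$ disjoint bases. Let $\rho'$ be the rank function of the partition matroid whose independent sets are the sets with at most one edge from each class.

Let $Y\subseteq E$. Each of the $c$ bases has at least $\rho(E)-\rho(Y)$ edges outside $Y$, so $|E\setminus Y|\geq c\,(\rho(E)-\rho(Y))$. Since the classes have size at most $c$, it follows that $\rho'(E\setminus Y)\geq\rho(E)-\rho(Y)$. By Theorem~\ref{thm:edmonds}, the two matroids have a common independent set $B$ of size $\rho(E)$. The graph $(V,B)$ is $p$-rigid and has at least $p+1$ vertices, so it is $p$-connected.
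\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=40(k+1)(k+2)$ and $L=2\ell-1$, and let $G$ be a $t$-connected graph with $\delta(G)\geq(7k+14)^{8\ell}$. Since $t+2\leq(7k+14)^2$, we have
\[
\delta(G)\geq(t+2)^{4\ell}\geq 8(t+2)^{2L}.
\]
By Theorem~\ref{thm:cascade}, $G$ has a spanning $t$-connected subgraph $G'$ with an $L$-cascade of width at most~$4$.

Partition $E(G')$ by putting arcs with the same tail in the same class, and each undirected edge in a class of its own. By Lemma~\ref{lem:thin} with $c=4$ and $p=k+1$, the graph $G'$ has a spanning $(k+1)$-connected subgraph $G''$ on which the cascade has width at most $1$.

As each vertex is the tail of at most one arc of $G''$, the directed cycles of $G''$ are pairwise vertex-disjoint. We treat them one at a time, and delete one edge from each while keeping the graph $k$-connected. This is possible by Theorem~\ref{thm:mader}: when a cycle is treated, no edge at any of its vertices has been deleted yet, so these vertices still have degree at least $k+1$.

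The resulting spanning subgraph is $k$-connected, and it is $C_{2\ell+1}$-colourable by Lemma~\ref{lem:colour}.
\end{proof}

\section{Final remarks and open questions}\label{sec:open}

\subsection{Spanning bipartite subgraphs}

Our argument stops after $2\ell-1$ rounds because a vertex always has to move less than the neighbour which it follows. With two colours there is no such decay, and this is why we do not obtain Conjecture~\ref{conj:T}. However, Theorem~\ref{thm:main} reduces the conjecture to graphs which are bipartite within any prescribed radius of each vertex.

\begin{corollary}
Let $k$ be a positive integer. Suppose that there are integers $t$ and $\ell$ such that every $t$-connected $C_{2\ell+1}$-colourable graph has a spanning $k$-connected bipartite subgraph. Then Conjecture~\ref{conj:T} holds for $k$.
\end{corollary}

Here $\ell$ may be arbitrarily large compared with $t$.

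\subsection{The connectivity and degree conditions}

We have not optimized the constants. For instance, Bai, Bang-Jensen and Yan~\cite{BBY} recently removed the factor $10$ from Theorem~\ref{thm:pack}, and with their result the factor $40$ in Theorem~\ref{thm:main} becomes $4$. Theorem~\ref{thm:cascade} loses no connectivity at all, which suggests the following.

\begin{question}
For given $k$ and $\ell$, does every $k$-connected graph of sufficiently large minimum degree have a spanning $k$-connected $C_{2\ell+1}$-colourable subgraph?
\end{question}

Our bound on the minimum degree is polynomial in $k$ but exponential in $\ell$. If Conjecture~\ref{conj:T} is true, then no dependence on $\ell$ is needed once the connectivity is large enough.

\begin{question}
Does Theorem~\ref{thm:main} hold with a bound on the minimum degree which is polynomial in both $k$ and $\ell$?
\end{question}

\subsection{Digraphs}

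Bang-Jensen et al.~\cite{BHKY} proved that three colours suffice to keep a digraph strong, and they asked whether three colours also suffice to keep a large arc-connectivity. In contrast to Corollary~\ref{cor:main}, the triangle cannot be replaced here by a longer odd cycle. The following pigeonhole construction is in the spirit of one in~\cite[Section~7]{BHKY}.

\begin{proposition}
For every triangle-free graph $\Gamma$ and every positive integer $t$, there is a $t$-strong digraph in which no spanning strong subdigraph has a $\Gamma$-colourable underlying graph.
\end{proposition}

\begin{proof}
Let $m=t|V(\Gamma)|+1$ and start with a complete digraph on a set $X$ of $m$ vertices. For each $t$-subset $Y$ of $X$, add a set $B_Y$ of $m$ new vertices, each joined to all vertices of $Y$ in both directions. For each such $Y$ and each $t$-subset $Y'$ of $B_Y$, add a new vertex $z_{Y,Y'}$ with in-neighbourhood $Y$ and out-neighbourhood $Y'$. Each new vertex has $t$ in-neighbours and $t$ out-neighbours among the earlier vertices, so the digraph is $t$-strong.

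Suppose that the underlying graph of a spanning strong subdigraph has a homomorphism to $\Gamma$. Some $t$-subset $Y$ of $X$ is mapped to a single vertex $\alpha$, and some $t$-subset $Y'$ of $B_Y$ is mapped to a single vertex $\beta$. In the subdigraph, each vertex of $Y'$ has an out-neighbour, and this out-neighbour lies in $Y$. So $\alpha\beta$ is an edge of $\Gamma$. The vertex $z_{Y,Y'}$ has an in-neighbour in $Y$ and an out-neighbour in $Y'$, so its image is adjacent to both $\alpha$ and $\beta$. This gives a triangle in $\Gamma$, a contradiction.
\end{proof}

\end{document}
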